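# The link Floer TQFT on unlinks and the Baldwin–Lobb conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász and Marengon showed that the hat link Floer TQFT agrees with the reduced Khovanov TQFT on a category of standard cobordisms between unlinks. We compute the link Floer map over $\mathbb F_2[U,V]$ of every decorated cobordism between unlinks, in every negative definite cobordism of $S^3$ with $b_1=0$. The embedding, the dividing set and the number of basepoints are arbitrary. The same formula holds for all links modulo torsion. We deduce that the Juhász–Marengon theorem holds over a quotient of $\mathbb F_2[U,V]$ exactly when $UV=0$ there, and we find the correction term. We also prove the Baldwin–Lobb conjecture that their spectral sequence collapses.

## 1. Introduction

Put $\mathbb F=\mathbb F_2$ and $R=\mathbb F[U,V]$.

### 1.1. Previous results

The main theorem of Juhász and Marengon [JM] concerns unlinks with two basepoints per component, and compositions of standard splits, merges and swaps with fixed decorations. On this category, $\widehat{HFL}$ is the reduced Khovanov TQFT. They also define a spectral sequence from Khovanov homology, show that $E^2\cong E^3$ for knots, and state the conjecture of Baldwin and Lobb that $E^2=E^\infty$. Baldwin, Hedden and Lobb [BHL] prove that this spectral sequence is functorial, and leave open whether it differs from Khovanov homology.

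The later results closest to ours are the following.

* Zemke [Z1] constructed the TQFT over $R$, and showed that its $V=1$ specialization depends only on the embedded $\mathbf w$-subsurface. Its hat version is the theory used in [JM], by [JZ1].
* Zemke [Z2, Theorems 1.7, 1.8] computed the maps on $HFL^\infty$ for connected knot cobordisms with two dividing arcs and for closed surfaces with one dividing circle. For other decorations on cobordisms between knots, [Z2, Theorem 9.9] expresses the map through maps on $HF^\infty$.
* Juhász and Zemke [JZ2, JZ3] computed the effect of stabilizing a surface, using the bypass relation to handle more general dividing sets.
* Nahm [N] showed that his planar band maps in unoriented link Floer homology agree with those of equivariant Khovanov homology.

We give one explicit formula for all numbers of components and basepoints and for all decorations.

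### 1.2. A combinatorial TQFT

A *based 1-manifold* is a nonempty closed oriented 1-manifold whose components are each cut into alternating $w$-arcs and $z$-arcs, with at least one of each. The arcs correspond to the usual basepoints. Let $O_n$ denote $n$ circles with two arcs each, or the corresponding based unlink.

A *decorated surface* is a compact oriented surface $\Sigma=\Sigma_w\cup\Sigma_z$, where the two subsurfaces meet along a properly embedded 1-manifold $\mathcal A$, the dividing set. Every component of $\Sigma$ and of $\partial\Sigma$ must meet $\mathcal A$. The components of $\Sigma_w$ and $\Sigma_z$ are the *regions*. We call $\Sigma$ *cellular* if all regions are disks.

A *cobordism* $L_0\to L_1$ has boundary $-L_0\sqcup L_1$. A *filling* of $L$ has boundary $L$, and a *cap* of $L$ has boundary $-L$. For nonempty closed $\Sigma$, set
$$
\langle\Sigma\rangle=
\begin{cases}U^{g(\Sigma_w)}V^{g(\Sigma_z)}&\text{if $\mathcal A$ is a single circle,}\\ 0&\text{otherwise.}\end{cases}
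$$

Number the $w$-arcs of $L$ by $1,\dots,n$, consecutively along each component. Let arc $i$ run from $p_i$ to $q_i$. Orient $\mathcal A$ as part of $\partial\Sigma_w$. At an outgoing end, dividing arcs start at the $q_i$ and finish at the $p_i$. At an incoming end the roles are reversed. A *matching* is a bijection from starting points to finishing points.

Each matching is realized by a unique cellular surface without closed dividing curves. To build it, attach the dividing arcs to the boundary. Then glue a disk to each circle made of dividing arcs and $w$-arcs, and to each circle made of dividing arcs and $z$-arcs. We use three instances:

* $\Sigma^\flat$ is the cellular surface with the same matching as $\Sigma$;
* for $\pi\in S_n$, $P_\pi$ is the cellular filling with arcs $q_i\to p_{\pi(i)}$;
* for $\sigma\in S_n$, $P^\sigma$ is the cellular cap with arcs $p_i\to q_{\sigma(i)}$.

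Permutations compose from right to left. Put $s_i=(i-1\;\,i)$. For $I=\{i_1<\dots<i_r\}\subset\{2,\dots,n\}$, with complement $I^c$, put
$$
\pi_I=s_{i_1}\cdots s_{i_r},\qquad \sigma_I=\pi_{I^c}^{-1},\qquad E_I=P_{\pi_I},\qquad E^I=P^{\sigma_I}.
$$
Let $\mathcal Z(L)$ be the free $R$-module on symbols $e_I$. It has rank $2^{n-1}$. For an abstract decorated cobordism $\Sigma\colon L_0\to L_1$, define
$$
\mathcal Z(\Sigma)e_I=\sum_J\langle E^J\cup\Sigma\cup E_I\rangle\,e_J. \tag{1}
$$

### 1.3. Results

For a $\mathrm{Spin}^c$ structure $\mathfrak s$ on a 4-manifold $W$ containing $\Sigma$, put
$$
\alpha=-\frac{c_1(\mathfrak s)^2+b_2(W)}8,\qquad
\beta=-\frac{c_1(\mathfrak s-PD[\Sigma])^2+b_2(W)}8 .
$$
Both vanish for $W=S^3\times[0,1]$.

**Theorem A.** *For each based link $L\subset S^3$ there is an isomorphism $V^{-1}HFL^-(L)\cong V^{-1}\mathcal Z(L)$. If $L$ is an unlink, it comes from an isomorphism $HFL^-(L)\cong\mathcal Z(L)$ over $R$.*

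*Let $(W,\Sigma)\colon(S^3,L_0)\to(S^3,L_1)$ be any decorated link cobordism with $W$ connected and $b_1(W)=b_2^+(W)=0$. Under these isomorphisms, for every $\mathfrak s$,*
$$
F_{W,\Sigma,\mathfrak s}=U^\alpha V^\beta\,\mathcal Z(\Sigma).
$$

For unlinks this determines the chain homotopy class of the map, and hence the map with coefficients in any $R$-algebra. For arbitrary links it determines the map on $HFL^-$ modulo torsion.

Write $\widehat{\mathcal Z}$ for the specialization $U=V=0$. For cobordisms between unlinks in $S^3\times[0,1]$, this is the map on $\widehat{HFL}$.

**Theorem B.** *Let $\Sigma\colon L_0\to L_1$ be a decorated cobordism with $2k$ dividing arcs joining $L_0$ to $L_1$.*

1. *If $k=0$ or $\mathcal A$ has a closed component, then $\mathcal Z(\Sigma)=0$. Otherwise $\mathcal Z(\Sigma)$ has rank $2^{k-1}$.*
2. *$\widehat{\mathcal Z}(\Sigma)\ne0$ if and only if $\Sigma$ is cellular, every component is planar with nonempty boundary, and some component meets both ends.*

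Let $Kh$ be Khovanov's $(1+1)$-dimensional TQFT over $\mathbb F$, so that $Kh(O_n)=\mathbb F[x_1,\dots,x_n]/(x_i^2)$. Let $\widetilde{Kh}(O_n)$ be the subalgebra generated by the $x_i+x_j$. It is preserved by all cobordisms (see §6). Setting $x_1=0$ identifies it with the reduced TQFT $\mathbb F\langle T,B\rangle^{\otimes(n-1)}$ of [JM], where $T=1$ and $B=x$.

**Theorem C.** *There are identifications $\mathcal Z(O_n)\cong\widetilde{Kh}(O_n)\otimes R$ with the following properties.*

1. *If $\Sigma\colon O_m\to O_n$ has no closed dividing curve, then*
$$
\mathcal Z(\Sigma)\equiv U^aV^b\,\widetilde{Kh}(\Sigma^\flat)\pmod{UV},
$$
*where $2a=\chi(\Sigma^\flat_w)-\chi(\Sigma_w)$ and $2b=\chi(\Sigma^\flat_z)-\chi(\Sigma_z)$.*
2. *For every $\Sigma\colon O_m\to O_n$, we have $\widehat{\mathcal Z}(\Sigma)=\widetilde{Kh}(\Sigma)$ if $\Sigma$ is cellular, and $\widehat{\mathcal Z}(\Sigma)=0$ otherwise.*
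3. *Over $R$, the splits and merges of [JM] are given exactly by Khovanov's formulas. The swap exchanges two tensor factors, except that*
$$
B\otimes B\longmapsto B\otimes B+UV\cdot T\otimes T.
$$
4. *Let $\mathfrak a\subset R$ be an ideal. On the category of [JM], the link Floer TQFT over $R/\mathfrak a$ is the reduced Khovanov TQFT if $UV\in\mathfrak a$. If $UV\notin\mathfrak a$, it does not factor through undecorated abstract cobordisms.*

**Theorem D.** *The Baldwin–Lobb conjecture holds for all links, in both the reduced and unreduced theories. In fact, the filtered complex of [JM] is isomorphic to the ordinary Khovanov complex as a filtered complex.*

Theorem A also gives local relations valid for all links in all 3-manifolds (Corollary 4.2). We work throughout with two variables. We do not compute the maps on torsion for general links, and we do not address the other conjecture of [JM], on cobordism maps and the spectral sequence from Khovanov homology to knot Floer homology.

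Recovering a TQFT from closed evaluations is the idea of the universal construction [BHMV]. The dual families $E_I,E^I$ are a decorated-surface version of the basis of matchings of Cygan, Kratsch and Nederlof [CKN].

## 2. Results used from Floer theory

We use Zemke's complex $CFL^-$, with every $w$-basepoint weighted by $U$ and every $z$-basepoint by $V$. The variables have $(\mathrm{gr}_w,\mathrm{gr}_z)$-degrees $(-2,0)$ and $(0,-2)$.

**(F1) Functoriality** [Z1, Theorems A, B]. Decorated link cobordisms induce $R$-linear chain maps, which are diffeomorphism invariants up to chain homotopy. Empty ends are allowed, with complex $R$, and disjoint unions give tensor products. The composite of two maps is the sum of the maps of the glued cobordism over the compatible $\mathrm{Spin}^c$ structures. In all our gluings this sum has one term. A standard disk in $B^4$ with one dividing arc induces the canonical isomorphism between $R$ and the complex of $O_1$, in either direction.

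**(F2) Gradings** [Z2, Theorem 1.4]. Suppose the ends are spheres or empty, with $n_0$ and $n_1$ $w$-basepoints. Then the map is homogeneous of $\mathrm{gr}_w$-degree
$$
\frac{c_1(\mathfrak s)^2-2\chi(W)-3\operatorname{sign}(W)}4+\chi(\Sigma_w)-\frac{n_0+n_1}2 .
$$
The formula for $\mathrm{gr}_z$ uses $\Sigma_z$ and $\mathfrak s-PD[\Sigma]$.

**(F3) One dividing circle** [Z2, Theorem 1.7]. Let $X$ be closed and connected with $b_1=b_2^+=0$. If $\Sigma\subset X$ has exactly one dividing circle, then
$$F_{X,\Sigma,\mathfrak s}=U^{\alpha+g(\Sigma_w)}V^{\beta+g(\Sigma_z)}.$$
This is the cited theorem applied to the complement of two standard balls centered on $\mathcal A$. Applying it to a small sphere shows that $\alpha$ and $\beta$ are always nonnegative integers.

**(F4) Bypass relation** [Z3, Lemma 1.4]. Suppose three dividing sets agree outside a disk, whose boundary they meet in points $1,\dots,6$ in cyclic order. Suppose that inside the disk they consist of the arcs
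$$
\{14,23,56\},\qquad\{36,45,12\},\qquad\{25,34,16\}.
$$
Then the three maps sum to zero.

**(F5) The complexes** ([OS, §6] and the stabilization formulas of [Z1]). Let $L\subset S^3$ have $n$ $w$-basepoints. Rescaling generators by powers of $V$ identifies $V^{-1}CFL^-(L)$ with $CF^-(S^3,\mathbf w)\otimes\mathbb F[V^{\pm1}]$. This is homotopy equivalent to a free $V^{-1}R$-module of rank $2^{n-1}$ with zero differential. For an unlink, $CFL^-(L)$ itself is homotopy equivalent to $R^{2^{n-1}}$ with zero differential. For $O_2$, the generators $T$ and $B$ have bidegrees $(\frac12,\frac12)$ and $(-\frac12,-\frac12)$.

## 3. Closed surfaces

Fix a closed connected $X$ with $b_1=b_2^+=0$, a $\mathrm{Spin}^c$ structure $\mathfrak s$, and a nonempty closed decorated surface $\Sigma\subset X$. The results of this section overlap with [Z2, Theorem 9.9] and [JZ2, Lemma 5.3]. We prove them directly.

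Join two points of $\mathcal A$ by an arc whose interior misses $\Sigma$. A neighborhood of the arc is a ball that meets $\Sigma$ in a pair $D$ of standard disks, each with one dividing arc. Join the two $w$-half-disks by an orientation-compatible tube along the arc, and assign the tube to $\Sigma_w$. We call this *adding a $w$-tube*, and define $z$-tubes in the same way. Neither operation changes $\mathcal A$ or $[\Sigma]$.

**Lemma 3.1.** *Adding a $w$-tube multiplies $F_{X,\Sigma,\mathfrak s}$ by $U$. Adding a $z$-tube multiplies it by $V$.*

*Proof.* Let $N$ be $D$ with the $w$-tube added. Both are fillings of $O_2$. By (F2), their classes in $HFL^-(O_2)$ have bidegrees $(\frac12,\frac12)$ for $D$ and $(-\frac32,\frac12)$ for $N$. The only nonzero elements in these bidegrees are $T$ and $UT$.

Gluing the annulus $P^{(12)}$ to either filling gives a surface in $S^4$ with one dividing circle. By (F1) and (F3), both classes are therefore nonzero. So the class of $N$ is $U$ times that of $D$, and (F1) gives the claim. The case of a $z$-tube is symmetric. ∎

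**Proposition 3.2.** $F_{X,\Sigma,\mathfrak s}=U^\alpha V^\beta\langle\Sigma\rangle$.

*Proof.* By (F2), $F_{X,\Sigma,\mathfrak s}$ is zero or a monomial. Let $\varepsilon(\Sigma)\in\mathbb F$ be its value at $U=V=1$, and let $r$ be the number of dividing circles. For $r=1$ the proposition is (F3), and $\varepsilon=1$. We show by induction on $r$ that $\varepsilon=0$ for $r\ge2$.

Tubes change neither $\varepsilon$ nor $r$, and every region is adjacent to $\mathcal A$. So we may assume that $\Sigma_w$ and $\Sigma_z$ are connected.

If $r$ is even, then $\chi(\Sigma_w)$ is even. The $\mathrm{gr}_w$-degree of the map is $-2\alpha-1+\chi(\Sigma_w)$, which is odd. Hence the map is zero.

If $r\ge3$ is odd, choose distinct dividing circles $C_1,C_2,C_3$. Choose an embedded arc that runs from $C_1$ through $\Sigma_w$ to $C_2$, and continues through $\Sigma_z$ to $C_3$. A neighborhood of this arc is a disk meeting $\mathcal A$ in the pattern $\{14,23,56\}$. Since the three circles are distinct, the same three pairs are joined outside the disk.

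Each of the other two patterns in (F4) joins these three outside arcs into a single circle. Thus $\varepsilon(\Sigma)=\varepsilon(\Sigma')+\varepsilon(\Sigma'')$, where both $\Sigma'$ and $\Sigma''$ have $r-2$ dividing circles. The summands are both $1$ if $r=3$, and both $0$ by induction if $r>3$. In either case the sum vanishes. ∎

## 4. Proof of Theorem A

Let $c(\pi)$ denote the number of cycles of $\pi$, including fixed points. Let $\zeta(i)$ be the $w$-arc following arc $i$ along $L$. By our numbering, $\zeta=\pi_K$, where $K$ is the set of $i$ such that arcs $i-1$ and $i$ lie on the same component.

Tracing boundaries shows that $P_\pi$ has $c(\pi)$ $w$-disks and $c(\pi^{-1}\zeta)$ $z$-disks. Likewise $P^\sigma$ has $c(\sigma)$ $w$-disks and $c(\sigma\zeta)$ $z$-disks. The closed surface $P^\sigma\cup P_\pi$ has $c(\sigma\pi)$ dividing circles, and its two subsurfaces have Euler characteristics
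$$
\chi_w=c(\pi)+c(\sigma)-n,\qquad \chi_z=c(\pi^{-1}\zeta)+c(\sigma\zeta)-n. \tag{2}
$$

**Lemma 4.1.** $\langle E^J\cup E_I\rangle=\delta_{IJ}$.

*Proof.* We first prove by induction on $n$ that
$$
c(\pi_I^{-1}\pi_J)=n-|I\triangle J|. \tag{3}
$$
The case $n=1$ is trivial. For $n>1$, write $\pi_I^{-1}\pi_J=s_n^{\epsilon}\,g\,s_n^{\eta}$. Here $\epsilon,\eta\in\{0,1\}$ record whether $n$ lies in $I$ and in $J$, and $g=\pi_{I\setminus n}^{-1}\pi_{J\setminus n}$ fixes $n$. If $\epsilon=\eta$, the product is conjugate to $g$. Otherwise the transposition joins the fixed point $n$ to another cycle of $g$. This proves (3).

By (3), $E^J\cup E_I$ has $n-|J^c\triangle I|$ dividing circles. This number is one exactly when $I=J$. In that case, (2) and (3) give
$$
\chi_w=n-|I|-|I^c|=1,\qquad \chi_z=n-|I\triangle K|-|I^c\triangle K|=1.
$$
So both subsurfaces are disks, and the evaluation is $1$. ∎

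We need two remarks on embeddings.

First, every abstract filling or cap of an unlink embeds in $B^4$, and every abstract cobordism between unlinks embeds in $S^3\times[0,1]$. Start with disjoint spanning disks and small spheres, and add tubes to obtain the required components and genera. The classification of surfaces then gives a diffeomorphism from the abstract surface that is the identity on the boundary.

Second, an arbitrary link bounds connected surfaces of every sufficiently large genus. So any abstract filling or cap of it embeds after we add enough $z$-tubes. By definition, each added $z$-tube multiplies $\langle\,\cdot\,\rangle$ by $V$.

*Proof of Theorem A.* Choose embedded fillings $\tilde E_I$ and caps $\tilde E^J$ of $L$, obtained from $E_I$ and $E^J$ by adding $k_I$ and $l_J$ $z$-tubes. For an unlink, take $k_I=l_J=0$. Define vectors and linear functionals
$$
f_I=V^{-k_I}F_{B^4,\tilde E_I}(1),\qquad \varphi^J=V^{-l_J}F_{B^4,\tilde E^J}.
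$$
By (F1), Proposition 3.2 for $S^4$, and Lemma 4.1, we have $\varphi^J(f_I)=\delta_{IJ}$.

By (F5), $V^{-1}HFL^-(L)$ is free of rank $2^{n-1}$, which is the number of indices $I$. A square matrix over a commutative ring with a left inverse is invertible. Hence the $f_I$ form a basis, with dual basis $\varphi^J$. For an unlink the same argument works over $R$. The required isomorphism sends $f_I$ to $e_I$.

Now close $W$ up to $X=B^4\cup W\cup B^4$. The structure $\mathfrak s$ extends uniquely. Restriction $H^2(X)\to H^2(W)$ is an isomorphism, so capping off the surface does not change $\alpha$ or $\beta$. By (F1) and Proposition 3.2,
$$
\varphi^J\big(F_{W,\Sigma,\mathfrak s}f_I\big)
=V^{-k_I-l_J}U^\alpha V^\beta\langle\tilde E^J\cup\Sigma\cup\tilde E_I\rangle
=U^\alpha V^\beta\langle E^J\cup\Sigma\cup E_I\rangle .
$$
This is the stated formula. For unlinks, the complexes are homotopy equivalent to their homology, so the formula determines the chain homotopy class. ∎

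Since every abstract cobordism embeds between unlinks, Theorem A and (F1) show that $\mathcal Z$ is a functor. For a filling $G$, put
$$\mathcal Z(G)=\sum_J\langle E^J\cup G\rangle e_J.$$
The proof above shows that this is the Floer class of any embedding of $G$ in $B^4$. Therefore $\mathcal Z(\Sigma)\mathcal Z(G)=\mathcal Z(\Sigma\cup G)$.

**Corollary 4.2 (local relations).** *Let $(W,\Sigma)$ be any decorated link cobordism, with no restriction on $W$ or its ends. Suppose a ball in the interior of $W$ meets $\Sigma$ in a filling $G$ of a based unlink. Let $\Sigma_I$ be obtained by replacing $G$ with any embedding of $E_I$ in that ball. Then*
$$
F_{W,\Sigma,\mathfrak s}\simeq\sum_I\langle E^I\cup G\rangle\,F_{W,\Sigma_I,\mathfrak s}.
$$

*Proof.* The Floer cycle of $G$ is homologous to this linear combination of the cycles of the $E_I$. Tensor with the identity of the incoming complex, and compose with the map of the complement of the ball. ∎

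## 5. Proof of Theorem B

Suppose $\Sigma$ has a closed dividing curve. Then every surface in (1) has at least two dividing circles, so $\mathcal Z(\Sigma)=0$. Otherwise, replacing $\Sigma$ by $\Sigma^\flat$ preserves the number of circles in each term. Comparing Euler characteristics gives
$$
\mathcal Z(\Sigma)=U^aV^b\,\mathcal Z(\Sigma^\flat), \tag{4}
$$
with $a$ and $b$ defined as in Theorem C. A $w$-region of genus $g$ with $h$ boundary circles contributes $g+h-1$ to $a$. Thus $a\ge0$, with equality exactly when all $w$-regions are disks, and similarly for $b$. These statements also hold for fillings.

**Part 1.** If $k=0$, every surface in (1) again has at least two dividing circles. So assume that $k\ge1$ and that there are no closed dividing curves.

By (F2), each minor of $\mathcal Z(\Sigma)$ is bihomogeneous, and hence is zero or a monomial. We may therefore compute the rank at $U=V=1$. There, by (4), the map depends only on the matching.

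Each end has equally many starting and finishing points, so $k$ through arcs run in each direction. Factor the matching as $L_0\xrightarrow{f}O_k\xrightarrow{g}L_1$. Here $f$ contains the arcs with both endpoints on $L_0$, $g$ contains those with both endpoints on $L_1$, and each through arc passes once through $O_k$.

The matching $f$ has a right inverse whose composition with $f$ creates no closed curve. To construct it, route one strand successively through all the arcs of $f$ with both endpoints on $L_0$, respecting their orientations, and then into a through arc. Join all other strands directly to the corresponding through arcs. In the same way, $g$ has a left inverse.

At $U=V=1$, the map is thus a surjection onto a space of dimension $2^{k-1}$ followed by an injection.

**Part 2.** By (1), (F1) and Proposition 3.2, $\widehat{\mathcal Z}(\Sigma)\ne0$ exactly when some filling and cap complete $\Sigma$ to a closed surface of evaluation $1$. Such a surface is a sphere with one dividing circle.

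Suppose such a completion exists. Then the components of $\Sigma$ are planar and have boundary. Some component meets both ends, because the sphere is connected. The regions of $\Sigma$ arise by cutting two disks along properly embedded arcs, so they are disks.

Conversely, suppose $\Sigma$ has the stated properties. Complete one component to a sphere by attaching disks, which we call holes. Form a graph with a vertex for each $w$-region and each hole, and an edge for each $w$-arc. The complement of the disjoint $z$-disks in the sphere is connected, so this graph is connected. Choose a spanning tree.

Decorate each hole as follows. Place one $w$-disk in it that meets exactly those $w$-arcs of its boundary that belong to the tree. Place a small $w$-bigon along each other $w$-arc, and assign the rest to $z$. The $w$-part of the sphere is now a union of disks glued along arcs in a tree pattern. It is therefore a disk, and the sphere has one dividing circle.

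Do this for every component. One of the resulting spheres has holes at both ends. Take the connected sum of each other sphere with this one, at points of the dividing sets lying in holes at the same end. The result is a sphere with one dividing circle, obtained from $\Sigma$ by attaching a filling and a cap. ∎

## 6. Proof of Theorem C

In this section every boundary circle has two arcs, so $\zeta$ is the identity. In a cellular surface without closed dividing curves, the $w$- and $z$-disks then run along the same cycles of dividing arcs. A component with $r$ boundary circles consists of one $w$-disk and one $z$-disk glued along $r$ arcs. It has Euler characteristic $2-r$, so it is planar.

### 6.1. A Clifford algebra

Put $t=UV$. Let $\mathrm{Cl}_n$ be the Clifford algebra over $R$ with generators $X_2,\dots,X_n$ and relations
$$
X_i^2=t,\qquad X_iX_j+X_jX_i=t\quad(i\ne j).
$$
It is free on the monomials $X_I=X_{i_r}\cdots X_{i_1}$, for $I=\{i_1<\dots<i_r\}$. Let $\tau(x)$ be the coefficient of $X_n\cdots X_2$ in $x$.

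Put $X_1=0$ and $y_{ij}=X_i+X_j$ for $i\neq j$. Then
$$
y_{ij}^2=t,\qquad y_{ij}y_{kl}+y_{kl}y_{ij}=t\,|\{i,j\}\cap\{k,l\}|.
$$
At $t=1$, the $y_{ij}$ are thus involutions that conjugate one another as transpositions do. So $(i\;j)\mapsto y_{ij}$ defines a homomorphism on $S_n$ at $t=1$. This is Schur's spin construction reduced modulo two.

Write $\pi$ as a product of the minimal number $|\pi|=n-c(\pi)$ of transpositions. These form a spanning tree on each cycle of $\pi$. Let $\gamma(\pi)\in\mathrm{Cl}_n$ be the corresponding product of the $y_{ij}$.

This element is defined over $\mathbb F[t]$, and is homogeneous of degree $|\pi|$ if $\deg X_i=1$ and $\deg t=2$. Such an element is determined by its degree and its value at $t=1$. Hence $\gamma(\pi)$ does not depend on the factorization, and
$$
\gamma(\sigma)\gamma(\pi)=t^{(|\sigma|+|\pi|-|\sigma\pi|)/2}\,\gamma(\sigma\pi). \tag{5}
$$

**Lemma 6.1.** *There is an $R$-module isomorphism $\mathrm{Cl}_n\to\mathcal Z(O_n)$ that sends $\gamma(\pi)$ to $\mathcal Z(P_\pi)$ for all $\pi\in S_n$.*

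*Proof.* If $g$ is not an $n$-cycle, then $|g|<n-1$, so $\tau(\gamma(g))=0$. If $g$ is an $n$-cycle, the factors of $\gamma(g)$ form a basis of the $\mathbb F$-span of the $X_i$. Computing modulo $t$, in the exterior algebra, gives $\tau(\gamma(g))=1$.

When $\sigma\pi$ is an $n$-cycle, (2) shows that both subsurfaces of $P^\sigma\cup P_\pi$ have genus $(|\sigma|+|\pi|-n+1)/2$. Together with (5), this gives
$$
\tau\big(\gamma(\sigma)\gamma(\pi)\big)=\langle P^\sigma\cup P_\pi\rangle
$$
for all $\sigma$ and $\pi$. So the map $x\mapsto\sum_J\tau(\gamma(\sigma_J)x)\,e_J$ sends $\gamma(\pi)$ to $\mathcal Z(P_\pi)$. It is surjective by Lemma 4.1. Both modules are free of rank $2^{n-1}$, so it is an isomorphism. ∎

Identify $X_I$ with $\prod_{i\in I}(x_1+x_i)\in\widetilde{Kh}(O_n)$. This is the tensor with $B$ in the positions $I$ and $T$ elsewhere. Modulo $t$, the identification is an isomorphism of algebras.

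### 6.2. Parts 1 and 2

Over $\mathbb F$, Khovanov's handle operator is zero, and a sphere evaluates to zero. So $Kh(G)=0$ whenever a filling $G$ has a closed component or a component of positive genus.

Joining two components by a tube multiplies the vector $Kh(G)$ by $x_i+x_j$, where $i$ and $j$ are boundary circles of the two components. This is the neck-cutting relation. Hence the vectors $Kh(G)$ span exactly $\widetilde{Kh}(O_n)$, which is therefore preserved by cobordisms. By Lemma 6.1 we also get
$$
\mathcal Z(P_\pi)\equiv Kh(P_\pi)\pmod t. \tag{6}
$$

The vectors $\mathcal Z(P_\pi)$ span $\mathcal Z(O_m)$. By (4) and (6), part 1 reduces to showing that $\mathcal Z(G)\equiv Kh(G)\pmod t$ for $G=\Sigma^\flat\cup P_\pi$.

Each component of $G$ is glued from planar pieces according to a connected graph $\Gamma$, whose edges are circles of $O_m$. Its genus is $b_1(\Gamma)$. Its $w$-part and its $z$-part are both homotopy equivalent to $\Gamma$. There are three cases.

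* If $G$ has a closed component, then it has a closed dividing curve. Both vectors vanish.
* If some $\Gamma$ is not a tree, then $Kh(G)=0$. Either $G$ has a closed dividing curve, or (4) applies with $a,b\ge1$. In both cases $\mathcal Z(G)\equiv0\pmod t$.
* Otherwise $G=P_{\pi'}$ for some $\pi'$, and (6) applies.

This proves part 1.

For part 2, a non-cellular $\Sigma$ has either a closed dividing curve or $a+b>0$, so $\widehat{\mathcal Z}(\Sigma)=0$. A cellular $\Sigma$ with a closed dividing curve has a sphere component, so both maps vanish. In the remaining case $\Sigma=\Sigma^\flat$, and part 1 applies.

### 6.3. Parts 3 and 4

Mark outgoing points with primes. The split of circle $i$ into circles $i,i+1$, and the merge of circles $i,i+1$, are the cellular cobordisms with arcs
$$
\begin{aligned}
\text{split:}&\quad p_i\to p_i',\quad q_i'\to p_{i+1}',\quad q_{i+1}'\to q_i;\\
\text{merge:}&\quad p_i\to p_i',\quad p_{i+1}\to q_i,\quad q_i'\to q_{i+1}.
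\end{aligned}
$$
They are products on the other circles, which are renumbered in order. These are the decorations of [JM]. (With the opposite convention for left and right, reverse the order of the factors in $X_I$. The computation is the same.)

The vector $X_I$ is $\gamma$ of the increasing cycle on $\{1\}\cup I$, which we call the main cycle. We glue each generator to the corresponding cellular filling. In every case below except the one with a closed curve, the gluing graph is a forest, so the result is again some $P_\pi$.

*Splitting a circle in the main cycle* inserts $i+1$ directly after $i$. This gives $1\mapsto B$ for $i=1$, and $B\mapsto B\otimes B$ for $i>1$.

*Splitting any other circle* multiplies the permutation by the disjoint transposition $(i\;\,i+1)$. The factor $X_i+X_{i+1}$ commutes with all other $X_j$. This gives $T\mapsto B\otimes T+T\otimes B$.

*Merging two circles, at least one of which is outside the main cycle,* absorbs a disk. This gives $T\mapsto1$ for $i=1$. For $i>1$ it gives $T\otimes T\mapsto T$, $T\otimes B\mapsto B$ and $B\otimes T\mapsto B$.

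*Merging two circles in the main cycle* creates the closed curve $q_i\to p_{i+1}\to q_i$. This gives $B\mapsto0$ for $i=1$, and $B\otimes B\mapsto0$ for $i>1$.

*Swapping circles $i$ and $i+1$*, for $i\ge2$, interchanges the symbols $X_i$ and $X_{i+1}$ in $X_I$. Reordering is needed only when both occur. Then $X_iX_{i+1}=X_{i+1}X_i+t$ gives the stated correction.

This proves part 3, and hence part 4 when $UV\in\mathfrak a$.

Finally, consider the split of an unmarked circle, and the same split followed by the swap of the two new circles. They are the same undecorated abstract cobordism. Their values on $B$ differ by $UV\cdot T\otimes T$, which is nonzero over $R/\mathfrak a$ when $UV\notin\mathfrak a$. ∎

## 7. Proof of Theorem D

Let $C=\bigoplus_{u\in\{0,1\}^N}C_u$ be the reduced or unreduced Khovanov cube over $\mathbb F$ of a diagram with $N$ crossings, filtered by cube degree. Let $d_i$ be the sum of the edge maps in direction $i$. The $d_i$ commute and square to zero, and the Khovanov differential is $d=\sum_i d_i$.

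For $S\subset\{1,\dots,N\}$, put $d_S=\prod_{i\in S}d_i$. The differential of [JM] is the sum, over all $u<v$, of the composite edge map $C_u\to C_v$. It therefore equals $\sum_{S\ne\emptyset}d_S$. Theorem D is the case $c_S=1$ of the following statement.

**Proposition 7.1.** *For any coefficients $c_S\in\mathbb F$, let*
$$\partial=d+\sum_{|S|\ge2}c_S\,d_S.$$
*There is a filtered automorphism $\Theta$ of $C$ with $\partial=\Theta d\Theta^{-1}$. It preserves the quantum grading and induces the identity on the associated graded space.*

*Proof.* Group the terms of $\partial$ by their largest index:
$$
\partial=\sum_i v_id_i,\qquad v_i=1+\sum_{\emptyset\ne S\subset\{1,\dots,i-1\}}c_{S\cup\{i\}}\,d_S .
$$
Let $Q_i$ be the projection onto the summands with $u_i=1$, and put
$$
\Theta_i=(1-Q_i)+v_iQ_i .
$$
The operator $\Theta_i-1$ strictly raises cube degree and preserves the quantum grading. So $\Theta_i$ is a filtered automorphism that induces the identity on the associated graded space.

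For $j\ne i$, the map $d_j$ commutes with $Q_i$ and with $v_i$, and hence with $\Theta_i$. The map $d_i$ vanishes on the image of $Q_i$ and takes values in that image. Therefore
$$
\Theta_id_j\Theta_i^{-1}=d_j\quad(j\ne i),\qquad \Theta_id_i\Theta_i^{-1}=v_id_i .
$$

Set $\Theta=\Theta_N\cdots\Theta_1$, and conjugate $d_i$ successively by $\Theta_1,\dots,\Theta_N$. The first $i-1$ conjugations fix it. The $i$-th sends it to $v_id_i$. This is a polynomial in $d_1,\dots,d_i$, so the remaining conjugations fix it. Summing over $i$ gives $\Theta d\Theta^{-1}=\partial$. ∎

The differential $d$ is homogeneous of cube degree one, so its spectral sequence collapses at $E^2$. By the proposition, so does that of $\partial$. Thus $E^\infty=E^2$ is the reduced or unreduced Khovanov homology, which proves Theorem D. ∎
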